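# A short proof of the determinant formula for parabolic Verma modules of Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Oshima–Yamazaki determinant formula by a direct computation. The logarithmic derivatives of the determinants satisfy an inhomogeneous version of Freudenthal's recursion. This recursion is diagonal in the basis of Verma characters, so it is solved by one division. The proof uses no Jantzen filtration, composition factors or leading-term computation, and it also applies to Levi subalgebras with odd roots. As a supplement, we determine the constant in the formula.

## 1. Introduction

### Previous results

The determinant of the contravariant form on a Verma module was computed by Shapovalov [Sh] and Jantzen for semisimple Lie algebras, by Kac and Kazhdan [KK] for symmetrizable Kac–Moody algebras, and by Kac [Ka] for Lie superalgebras. See [Mu, Chapter 10] for a proof in the super case and [Go] for a recent account.

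Jantzen [Ja] treated parabolic Verma modules of semisimple Lie algebras. Gorelik and Kac [GK, Theorem 1.2.8] treated modules over symmetrizable contragredient superalgebras induced from a *one-dimensional* module of a parabolic subalgebra. Oshima and Yamazaki [OY, Theorem 1] proved the formula, conjectured in [Ya], for finite-dimensional contragredient superalgebras and modules induced from any finite-dimensional simple module of an *even* Levi subalgebra.

The proofs of the parabolic formulas known to me [Ja, GK, OY] all follow Jantzen's plan:

1. Compute the leading term of the determinant.
2. Use the Casimir element to show that the determinant is a product of linear factors.
3. Separate the multiplicities of parallel factors by means of the Jantzen filtration and its composition factors.

In [OY] the last step is carried out over localizations of a polynomial ring and their residue fields.

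### What is new

We replace this plan by one trace identity (§3), applied to $G^{-1}\dot G$, where $G$ is the Gram matrix and the dot is a derivative in the highest weight (§4). The linear factors and their exponents appear together, as the denominators and coefficients of a logarithmic derivative. Even, odd and isotropic roots are handled by the same computation. They are separated only in §5, to recover the notation of [OY].

Apart from the basic structure of the algebra and the contravariant form, the inputs are the PBW theorem, the quadratic Casimir element and, in §5, Weyl's character formula.

The proof in §4 never uses that the Levi subalgebra is even. It therefore gives Theorem 2 below, a generalization of the kind asked for in [OY, Remark 5]. Section 6, which is not needed for either theorem, computes the constant.

The trace manipulation comes from Freudenthal's proof of his multiplicity formula [Fr]. Inserting an operator into such a trace is familiar from the work of Etingof and Kirillov on intertwiners [EK]. The signed exponents in Theorem 2 are written as in [Ka, GK]. I have not found the application to $G^{-1}\dot G$ in the literature.

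## 2. Setting and statements

### The algebra

As in [OY], let $\mathfrak g$ be a finite-dimensional complex contragredient Lie superalgebra with indecomposable Cartan matrix. Fix a Cartan subalgebra $\mathfrak h$ and any positive system $\Delta^+$. The set $\Pi$ of simple roots is linearly independent, and the root spaces are one-dimensional. The invariant form induces a nondegenerate form $(\,,\,)$ on $\mathfrak h^*$. An odd root $\alpha$ is non-isotropic exactly when $2\alpha$ is a root.

Let $\mathbb N=\{0,1,\dots\}$ and $Q^+=\mathbb N\Pi$. Put $\varepsilon_\alpha=1$ for even roots and $\varepsilon_\alpha=-1$ for odd roots, and set
$$
\rho=\tfrac12\sum_{\alpha\in\Delta^+}\varepsilon_\alpha\alpha,\qquad
C(\nu)=\tfrac12(\nu+\rho,\nu+\rho),\qquad
\phi_{\alpha,r}(\nu)=(\nu+\rho,\alpha)-\tfrac r2(\alpha,\alpha).
$$
Thus
$$
C(\nu)-C(\nu-r\alpha)=r\,\phi_{\alpha,r}(\nu). \tag{1}
$$

Let $\sigma$ be the standard anti-involution of $U(\mathfrak g)$. It fixes $\mathfrak h$ pointwise and satisfies $\sigma(ab)=\sigma(b)\sigma(a)$. Define $h_\alpha\in\mathfrak h$ by $\nu(h_\alpha)=(\nu,\alpha)$. For $\alpha\in\Delta^+$, choose $x_\alpha\in\mathfrak g^\alpha$ and $y_\alpha=\sigma(x_\alpha)\in\mathfrak g^{-\alpha}$ with
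$$
x_\alpha y_\alpha-\varepsilon_\alpha y_\alpha x_\alpha=h_\alpha. \tag{2}
$$
The quadratic Casimir element acts by a scalar on any highest weight module $N$ (see [GK, §1.1] or [Mu, §8.5]). Explicitly, if $N$ has highest weight $\lambda$, then
$$
\sum_{\alpha\in\Delta^+}y_\alpha x_\alpha=C(\lambda)-C(\mu)\quad\text{on the weight space }N^\mu. \tag{3}
$$

We use formal series $f=\sum_\mu f_\mu e^\mu$ with complex coefficients, supported in a set of the form $\lambda-Q^+$. Fractions are expanded in powers of the $e^{-\alpha}$. The Verma module of highest weight $\nu$ has character $\mathfrak Pe^\nu$, where
$$
\mathfrak P=\prod_{\alpha\in\Delta^+}(1-\varepsilon_\alpha e^{-\alpha})^{-\varepsilon_\alpha}=\sum_\eta K(\eta)e^{-\eta}
$$
and $K(\eta)=0$ for $\eta\notin Q^+$. Since $\mathfrak P$ is invertible, every series supported in $\lambda-Q^+$ has a unique expansion $\sum_{\gamma\in Q^+}b_\gamma\mathfrak Pe^{\lambda-\gamma}$.

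### The modules

A subset $\Pi_{\mathfrak l}\subset\Pi$ determines $\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n$ and $\mathfrak p=\mathfrak l\oplus\mathfrak n$. Put $Q^+_{\mathfrak l}=\mathbb N\Pi_{\mathfrak l}$. The set of roots of $\mathfrak n$ is $\Delta_{\mathfrak n}=\Delta^+\setminus Q^+_{\mathfrak l}$.

Let $V(\lambda)$ be the simple $\mathfrak l$-module of highest weight $\lambda$, with $\mathfrak n$ acting by zero, and let
$$
M_{\mathfrak p}(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak p)}V(\lambda)=U(\mathfrak n^-)\otimes V(\lambda).
$$
This highest weight module has a symmetric contravariant form, satisfying $\langle au,u'\rangle=\langle u,\sigma(a)u'\rangle$ and normalized on a highest weight vector. Distinct weight spaces are orthogonal. The form is nondegenerate on the simple $\mathfrak l$-module $V(\lambda)$, so $V(\lambda)$ has an orthonormal basis $(v_i)$ of weight vectors.

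Fix an order on $\Delta_{\mathfrak n}$. By the PBW theorem, the vectors
$$
y^\pi v_i=\Big(\prod_{\alpha\in\Delta_{\mathfrak n}}y_\alpha^{\pi(\alpha)}\Big)v_i,
\qquad \pi(\alpha)\in\mathbb N,\quad \pi(\alpha)\le1\text{ for odd }\alpha,
$$
form a basis of $M_{\mathfrak p}(\lambda)$. Let $D(\lambda;\mu)$ be the Gram determinant of the basis vectors of weight $\mu$, an empty determinant being $1$. It does not depend on the orthonormal basis $(v_i)$.

We keep $\eta=\lambda-\mu$ fixed and let $\lambda$ vary in a coset $\Lambda$ of
$$
Z=\{\xi\in\mathfrak h^*:(\xi,\alpha)=0\text{ for all }\alpha\in\Pi_{\mathfrak l}\}.
$$

### The Oshima–Yamazaki formula

Suppose that $\Pi_{\mathfrak l}$ consists of even roots. Then $\mathfrak l$ is a reductive Lie algebra, with Weyl group $W_{\mathfrak l}$. The connected components of the set $P^+_{\mathfrak l}$ of $\mathfrak l$-dominant integral weights are cosets of $Z$. With $w.\nu=w(\nu+\rho)-\rho$, put
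$$
\chi^{\mathfrak p}(\nu)=\sum_{w\in W_{\mathfrak l}}\det(w)\,\mathfrak Pe^{w.\nu},
\qquad
\chi^{\mathfrak p}_\alpha(\nu)=\sum_{n\ge0}(-1)^n\chi^{\mathfrak p}(\nu-n\alpha).
$$
Let $\overline\Delta_{\mathfrak n,\bar0}$ be the set of even $\alpha\in\Delta_{\mathfrak n}$ for which $\alpha/2$ is not an odd root. Let $\Delta^+_{\bar1}$ be the set of positive odd roots, and $\overline\Delta{}^+_{\bar1}$ the subset of isotropic ones.

**Theorem 1** ([OY]). *Let $\Pi_{\mathfrak l}$ consist of even roots, let $\Lambda$ be a component of $P^+_{\mathfrak l}$, and let $\eta\in Q^+$. There is a constant $c\ne0$ such that, for $\lambda\in\Lambda$ and $\mu=\lambda-\eta$, we have $D(\lambda;\mu)=c\,D_1D_2D_3$, where*
$$
\begin{aligned}
D_1&=\prod_{\alpha\in\overline\Delta_{\mathfrak n,\bar0}}\ \prod_{r\ge1}\phi_{\alpha,r}(\lambda)^{\chi^{\mathfrak p}(\lambda-r\alpha)_\mu},\\
D_2&=\prod_{\alpha\in\Delta^+_{\bar1}\setminus\overline\Delta{}^+_{\bar1}}\ \prod_{r\ge1\text{ odd}}\phi_{\alpha,r}(\lambda)^{\chi^{\mathfrak p}(\lambda-r\alpha)_\mu},\\
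D_3&=\prod_{\alpha\in\overline\Delta{}^+_{\bar1}}(\lambda+\rho,\alpha)^{\chi^{\mathfrak p}_\alpha(\lambda-\alpha)_\mu}.
\end{aligned}
$$

The exponents are constant on $\Lambda$ and almost all zero, but they may be negative. The identity is one of rational functions on $\Lambda$. Since the left side is a polynomial, so is the right side, and the formula then holds at every $\lambda\in\Lambda$, as in [OY, Remark 3].

In [OY] the constant is said to depend only on $\lambda-\mu$. This must be read on a fixed component $\Lambda$, which is what the proof there gives. Section 6 shows that $c$ can change with $\Lambda$.

### A uniform formula

For arbitrary $\Pi_{\mathfrak l}$ and $\lambda$, define integers $a_\beta$ by
$$
\operatorname{ch}M_{\mathfrak p}(\lambda)=\sum_{\beta\in Q^+}a_\beta\,\mathfrak Pe^{\lambda-\beta}. \tag{4}
$$
They depend only on the coset $\lambda+Z$ (see Step 1 of §4). From now on, sums and products over $\beta$ are restricted to $a_\beta\ne0$.

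**Theorem 2.** *Let $\Pi_{\mathfrak l}\subset\Pi$ be any subset, let $\Lambda$ be any coset of $Z$, and let $\eta\in Q^+$. There is a constant $c_0\ne0$ such that, as rational functions of $\lambda\in\Lambda$,*
$$
D(\lambda;\lambda-\eta)=c_0\prod_{\alpha\in\Delta_{\mathfrak n}}\prod_{r\ge1}\prod_\beta
\phi_{\alpha,r}(\lambda-\beta)^{\varepsilon_\alpha^{r-1}a_\beta K(\eta-\beta-r\alpha)}. \tag{5}
$$

For $\dim V(\lambda)=1$ this is the formula of [GK] for our $\mathfrak g$. Theorem 1 follows by reading off the $a_\beta$ from Weyl's character formula.

## 3. A trace identity

Let $N$ be a highest weight module of highest weight $\lambda$. For a weight-preserving linear operator $X$ on $N$, put
$$
\operatorname{Tr}X=\sum_\mu\operatorname{tr}(X|N^\mu)\,e^\mu,\qquad [x_\alpha,X]=x_\alpha X-Xx_\alpha.
$$
These are ordinary traces, so $\operatorname{Tr}1=\operatorname{ch}N$. Define an operator $L$ on series, term by term, by
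$$
Le^\mu=\Big(C(\mu)+\sum_{\alpha\in\Delta^+}\frac{(\mu,\alpha)\,e^{-\alpha}}{1-\varepsilon_\alpha e^{-\alpha}}\Big)e^\mu.
$$
Each coefficient of $Lf$ involves only finitely many coefficients of $f$. Note that $L$ does not depend on $N$.

**Lemma.** *For every $\alpha\in\Delta^+$,*
$$
(1-\varepsilon_\alpha e^{-\alpha})\operatorname{Tr}(y_\alpha x_\alpha X)
=e^{-\alpha}\operatorname{Tr}(h_\alpha X)+\operatorname{Tr}(y_\alpha[x_\alpha,X]). \tag{6}
$$
*Moreover,*
$$
(C(\lambda)-L)\operatorname{Tr}X=\sum_{\alpha\in\Delta^+}\frac{\operatorname{Tr}(y_\alpha[x_\alpha,X])}{1-\varepsilon_\alpha e^{-\alpha}}. \tag{7}
$$

*Proof.* By cyclicity, the trace of $y_\alpha Xx_\alpha$ on $N^\mu$ equals the trace of $x_\alpha y_\alpha X$ on $N^{\mu+\alpha}$. So (2) gives
$$
\operatorname{Tr}(y_\alpha Xx_\alpha)=e^{-\alpha}\operatorname{Tr}(h_\alpha X)+\varepsilon_\alpha e^{-\alpha}\operatorname{Tr}(y_\alpha x_\alpha X).
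$$
Substituting $y_\alpha Xx_\alpha=y_\alpha x_\alpha X-y_\alpha[x_\alpha,X]$ gives (6). To obtain (7), divide (6) by $1-\varepsilon_\alpha e^{-\alpha}$, sum over $\alpha$, and use (3). ∎

For $X=1$, (7) is Freudenthal's recursion $L\operatorname{ch}N=C(\lambda)\operatorname{ch}N$. Applied to Verma modules, it diagonalizes $L$:
$$
L(\mathfrak Pe^\nu)=C(\nu)\,\mathfrak Pe^\nu\qquad(\nu\in\mathfrak h^*). \tag{8}
$$
Applied to $M_{\mathfrak p}(\lambda)$, and combined with (4) and (8), it shows that
$$
a_\beta\ne0\ \Longrightarrow\ C(\lambda-\beta)=C(\lambda). \tag{9}
$$

## 4. Proof of Theorem 2

**Step 1. One vector space for the whole family.** Each $\xi\in Z$ extends to a character of $\mathfrak p$ that vanishes on the root vectors, and $V(\lambda+\xi)=V(\lambda)\otimes\mathbb C_\xi$. So we may realize all $V(\lambda)$, $\lambda\in\Lambda$, on one space $V$, with the same action of the root vectors, the same form and the same basis $(v_i)$.

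All $M_{\mathfrak p}(\lambda)$ are then realized on
$$
M=U(\mathfrak n^-)\otimes V=\bigoplus_{\eta\in Q^+}M_\eta,
$$
where the fixed finite-dimensional space $M_\eta$ has weight $\lambda-\eta$. In particular the $a_\beta$ are constant on $\Lambda$.

The operators $y_\alpha$ on $M$ *do not depend on $\lambda$*. Indeed, $y_\alpha\in\mathfrak n^-$ acts by left multiplication, and $y_\alpha\in\mathfrak l$ acts by $u\otimes v\mapsto[y_\alpha,u]\otimes v\pm u\otimes y_\alpha v$. The operators $x_\alpha$ are affine functions of $\lambda$, because $\mathfrak g\,U(\mathfrak n^-)\subset U(\mathfrak n^-)(\mathbb C+\mathfrak p)$.

By contravariance, the Gram matrix $G_\eta$ of $M_\eta$ is therefore polynomial in $\lambda$. If $\eta\in Q^+_{\mathfrak l}$, then $M_\eta\subset V$ and $G_\eta$ is the identity. Using our basis, we regard $G=\bigoplus_\eta G_\eta$ as an operator on $M$.

**Step 2. $G$ is generically invertible.** Call $\lambda\in\Lambda$ *generic* if
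$$
C(\lambda)\ne C(\lambda-\gamma)\quad\text{for all }\gamma\in Q^+\setminus Q^+_{\mathfrak l}.
$$
Choose $\xi_0\in Z$ with $(\xi_0,\alpha)=1$ for all $\alpha\in\Pi\setminus\Pi_{\mathfrak l}$. For $\gamma$ as above, the affine function $C(\lambda)-C(\lambda-\gamma)$ has derivative $(\xi_0,\gamma)>0$ along $\xi_0$. So the generic weights form the complement of countably many hyperplanes, and are dense in $\Lambda$.

Let $\lambda$ be generic, and suppose that the radical of the form is nonzero. Take a nonzero vector of the radical in some $M_\eta$, with $\eta$ minimal. The radical is a submodule, so every $x_\alpha$ kills this vector. By (3), $C(\lambda)=C(\lambda-\eta)$, hence $\eta\in Q^+_{\mathfrak l}$. But then $G_\eta$ is the identity, a contradiction.

**Step 3. The equation for the logarithmic derivative.** Fix any $\xi\in Z$, and let a dot denote the derivative in $\lambda$ along $\xi$. At a generic $\lambda$, put $B=G^{-1}\dot G$. By Jacobi's formula, $\operatorname{tr}(B|M_\eta)$ is the logarithmic derivative of $\det G_\eta=D(\lambda;\lambda-\eta)$.

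Contravariance says that $x_\alpha=G^{-1}y_\alpha^{\mathsf T}G$, where ${}^{\mathsf T}$ is the matrix transpose. Since $\dot y_\alpha=0$, differentiation gives
$$
\dot x_\alpha=[x_\alpha,B].
$$
Now take (6) with $X=1$. It holds for all $\lambda\in\Lambda$, and after division by $e^\lambda$ it reads
$$
(1-\varepsilon_\alpha e^{-\alpha})\sum_\eta\operatorname{tr}(y_\alpha x_\alpha|M_\eta)\,e^{-\eta}
=e^{-\alpha}\sum_\eta(\lambda-\eta,\alpha)\dim M_\eta\;e^{-\eta}.
$$
Differentiating each coefficient, we get
$$
\operatorname{Tr}(y_\alpha[x_\alpha,B])=\operatorname{Tr}(y_\alpha\dot x_\alpha)
=\frac{(\xi,\alpha)\,e^{-\alpha}}{1-\varepsilon_\alpha e^{-\alpha}}\operatorname{ch}M_{\mathfrak p}(\lambda).
$$
Insert this into (7) with $X=B$. The roots of $\mathfrak l$ drop out because they are orthogonal to $\xi$. Using (4), we obtain
$$
\begin{aligned}
(C(\lambda)-L)\operatorname{Tr}B
&=\sum_{\alpha\in\Delta_{\mathfrak n}}\frac{(\xi,\alpha)\,e^{-\alpha}}{(1-\varepsilon_\alpha e^{-\alpha})^2}\operatorname{ch}M_{\mathfrak p}(\lambda)\\
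&=\sum_{\alpha\in\Delta_{\mathfrak n}}\sum_{r\ge1}\sum_\beta
\varepsilon_\alpha^{r-1}a_\beta\,r\,(\xi,\alpha)\,\mathfrak Pe^{\lambda-\beta-r\alpha}.
\end{aligned}\tag{10}
$$

**Step 4. Solving the equation.** Write $\operatorname{Tr}B=\sum_{\gamma\in Q^+}b_\gamma\mathfrak Pe^{\lambda-\gamma}$. By (8), equation (10) says that
$$
\big(C(\lambda)-C(\lambda-\gamma)\big)\,b_\gamma=\sum_{\beta+r\alpha=\gamma}\varepsilon_\alpha^{r-1}a_\beta\,r\,(\xi,\alpha),
$$
where $\alpha\in\Delta_{\mathfrak n}$ and $r\ge1$. For each term on the right, (9) and (1) give
$$
C(\lambda)-C(\lambda-\gamma)=C(\lambda-\beta)-C(\lambda-\beta-r\alpha)=r\,\phi_{\alpha,r}(\lambda-\beta).
$$
If $\gamma\notin Q^+_{\mathfrak l}$, genericity allows us to divide:
$$
b_\gamma=\sum_{\beta+r\alpha=\gamma}\varepsilon_\alpha^{r-1}a_\beta\,\frac{(\xi,\alpha)}{\phi_{\alpha,r}(\lambda-\beta)}.
$$
This also holds for $\gamma\in Q^+_{\mathfrak l}$, because then both sides vanish. The sum is empty. The number $b_\gamma$ is a linear combination of the traces $\operatorname{tr}(B|M_{\eta'})$ with $\eta',\gamma-\eta'\in Q^+$, and every such $\eta'$ lies in $Q^+_{\mathfrak l}$, where $\dot G_{\eta'}=0$.

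Taking the coefficient of $e^{\lambda-\eta}$ in $\operatorname{Tr}B$ now gives
$$
\operatorname{tr}(B|M_\eta)=\sum_{\alpha\in\Delta_{\mathfrak n}}\sum_{r\ge1}\sum_\beta
\varepsilon_\alpha^{r-1}a_\beta K(\eta-\beta-r\alpha)\,\frac{(\xi,\alpha)}{\phi_{\alpha,r}(\lambda-\beta)}.
$$
The derivative of $\phi_{\alpha,r}(\lambda-\beta)$ is $(\xi,\alpha)$. So this finite sum is the logarithmic derivative of the product in (5).

The quotient of $D(\lambda;\lambda-\eta)$ by that product is thus a rational function on $\Lambda$ whose derivatives in all directions vanish on a dense set. It is therefore constant, and it is nonzero by Step 2. ∎

## 5. Proof of Theorem 1

Let $\Pi_{\mathfrak l}$ consist of even roots, and let $\Lambda\subset P^+_{\mathfrak l}$. The group $W_{\mathfrak l}$ preserves $(\,,\,)$ and fixes $Z$ pointwise. It permutes $\Delta_{\mathfrak n}$ preserving parity, since the even and odd parts of $\mathfrak n$ are finite-dimensional $\mathfrak l$-modules. Hence it fixes $\frac12\sum_{\alpha\in\Delta_{\mathfrak n}}\varepsilon_\alpha\alpha$, which is the difference between $\rho$ and the Weyl vector of $\mathfrak l$. Weyl's character formula and the PBW theorem therefore give
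$$
\operatorname{ch}M_{\mathfrak p}(\lambda)=\sum_{w\in W_{\mathfrak l}}\det(w)\,\mathfrak Pe^{w.\lambda}.
$$
So in (5) the weight $\lambda-\beta$ runs over the $w.\lambda$, with $a_\beta=\det(w)$. In the factors belonging to $w$, replace $\alpha$ by $w\alpha$. Since
$$
\phi_{w\alpha,r}(w.\lambda)=\phi_{\alpha,r}(\lambda)
\qquad\text{and}\qquad
w.\lambda-rw\alpha=w.(\lambda-r\alpha),
$$
formula (5) becomes
$$
D(\lambda;\mu)=c_0\prod_{\alpha\in\Delta_{\mathfrak n}}\prod_{r\ge1}
\phi_{\alpha,r}(\lambda)^{\varepsilon_\alpha^{r-1}\chi^{\mathfrak p}(\lambda-r\alpha)_\mu}.
$$
The set $\Delta_{\mathfrak n}$ is the disjoint union of $\overline\Delta_{\mathfrak n,\bar0}$, of $\overline\Delta{}^+_{\bar1}$, and of the pairs $\{\alpha,2\alpha\}$ with $\alpha\in\Delta^+_{\bar1}\setminus\overline\Delta{}^+_{\bar1}$. We group the factors accordingly.

* The roots in $\overline\Delta_{\mathfrak n,\bar0}$ give $D_1$.
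* For isotropic $\alpha$ we have $\phi_{\alpha,r}(\lambda)=(\lambda+\rho,\alpha)$ for all $r$. The exponents add up to $\sum_{r\ge1}(-1)^{r-1}\chi^{\mathfrak p}(\lambda-r\alpha)_\mu=\chi^{\mathfrak p}_\alpha(\lambda-\alpha)_\mu$. This gives $D_3$.
* For the pairs $\{\alpha,2\alpha\}$, the factors $\phi_{\alpha,r}$ with $r$ odd give $D_2$. The remaining factors $\phi_{\alpha,2k}$ and $\phi_{2\alpha,k}=2\phi_{\alpha,2k}$ have opposite exponents, so they cancel up to a power of $2$.

Hence $D(\lambda;\mu)=c\,D_1D_2D_3$, with
$$
c=2^dc_0,\qquad d=\sum_{\alpha\in\Delta^+_{\bar1}\setminus\overline\Delta{}^+_{\bar1}}\ \sum_{k\ge1}\chi^{\mathfrak p}(\lambda-2k\alpha)_\mu. \tag{11}
$$
All the exponents, including $d$, depend only on $\Lambda$ and $\eta$, because $w.\lambda-\lambda$ is constant on $\Lambda$. ∎

## 6. Supplement: the value of the constant

Both theorems are now proved. To find the constant, we use a version of the classical leading-term argument [Sh, Ja].

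**Proposition.** *In Theorem 2,*
$$
c_0=\prod_{y^\pi v_i\in M_\eta}\ \prod_{\alpha\in\Delta_{\mathfrak n}}\pi(\alpha)!\,,
$$
*where the first product runs over the basis of $M_\eta$. The constant in Theorem 1 is then given by (11). In particular, $D(\lambda;\mu)$ does not depend on the order chosen on $\Delta_{\mathfrak n}$.*

*Proof.* Restrict to a line $\lambda+t\xi_0$, so that $x_\alpha=x_\alpha|_{t=0}+t\dot x_\alpha$. Let $|\pi|=\sum_\alpha\pi(\alpha)$, and let $F_k$ be the span of the $y^\pi v_i$ with $|\pi|\le k$. The associated graded space is $S(\mathfrak n^-)\otimes V$, where $S$ denotes the supersymmetric algebra.

Differentiate the commutation relations of $\mathfrak g$. For $\alpha\in\Delta^+$ and $\gamma\in\Delta_{\mathfrak n}$, the supercommutator $[\dot x_\alpha,y_\gamma]$ is the scalar $(\xi_0,\alpha)$ if $\gamma=\alpha$, a multiple of $\dot x_{\alpha-\gamma}$ if $\alpha-\gamma\in\Delta^+$, and zero otherwise. Also $\dot x_\alpha F_0=0$. Induction on $k$ gives $\dot x_\alpha F_k\subset F_{k-1}$. It also shows that, for $\alpha\in\Delta_{\mathfrak n}$, the induced operator of degree $-1$ on $S(\mathfrak n^-)\otimes V$ is $(\xi_0,\alpha)\,\partial/\partial y_\alpha$.

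The Gram entry
$$
\langle y^\pi v_i,y^{\pi'}v_j\rangle=\langle v_i,\sigma(y^\pi)y^{\pi'}v_j\rangle
$$
has degree at most $|\pi|$ in $t$, and by symmetry at most $\min(|\pi|,|\pi'|)$. Its coefficient of $t^{|\pi|}$ is obtained by replacing each $x_\alpha$ in $\sigma(y^\pi)$ by $\dot x_\alpha$. For $|\pi|=|\pi'|$ this coefficient is
$$
\delta_{\pi\pi'}\,\delta_{ij}\prod_\alpha\pi(\alpha)!\,(\xi_0,\alpha)^{\pi(\alpha)}.
$$
No sign occurs, because $\sigma$ reverses the order of the factors.

Divide the row and the column indexed by $(\pi,i)$ by $t^{|\pi|/2}$, and let $t\to+\infty$. The matrix tends to a diagonal one, so
$$
\det G_\eta\sim\Big(\prod_{y^\pi v_i\in M_\eta}\prod_\alpha\pi(\alpha)!\Big)\prod_{\alpha\in\Delta_{\mathfrak n}}\big(t(\xi_0,\alpha)\big)^{m_\alpha},
\qquad m_\alpha=\sum_{y^\pi v_i\in M_\eta}\pi(\alpha).
$$
The root $\alpha$ contributes the factor $(1-\varepsilon_\alpha z)^{-\varepsilon_\alpha}$, with $z=e^{-\alpha}$, to the PBW character. Weighting each basis vector by $\pi(\alpha)$ applies $z\,d/dz$ to this factor, which multiplies it by $z/(1-\varepsilon_\alpha z)$. So (4) gives
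$$
m_\alpha=\sum_{r\ge1}\sum_\beta\varepsilon_\alpha^{r-1}a_\beta K(\eta-\beta-r\alpha).
$$
The product in (5) is therefore asymptotic to $\prod_\alpha(t(\xi_0,\alpha))^{m_\alpha}$. Comparing the two asymptotics gives $c_0$. ∎

**Example.** Take $\mathfrak g=\mathfrak{sl}_3$ with $(\alpha_i,\alpha_i)=2$, and take $\Pi_{\mathfrak l}=\{\alpha_1\}$ and $\eta=\alpha_1+2\alpha_2$. Put $m=(\lambda,\alpha_1)\in\mathbb N$ and $s=(\lambda,\alpha_2)$, so that $m$ labels the component $\Lambda$. Let $v$ be the normalized highest weight vector.

For $m\ge1$, the basis of $M_\eta$ consists of $y_{\alpha_2}y_{\alpha_1+\alpha_2}v$ and $y_{\alpha_2}^2y_{\alpha_1}v/\sqrt m$, and
$$
D(\lambda;\lambda-\eta)=\det\begin{pmatrix}s(s+m-1)&\pm2s\sqrt m\\ \pm2s\sqrt m&2s(s+1)\end{pmatrix}=2s^2(s-1)(s+m+1).
$$
For $m=0$ only the first vector is present, and $D(\lambda;\lambda-\eta)=s(s-1)$.

Here $D_2=D_3=1$, and every linear factor in $D_1$ is monic in $s$. So $c=2$ for $m\ge1$ and $c=1$ for $m=0$, in agreement with the Proposition. The dependence of $c$ on the component in Theorem 1 therefore cannot be removed.
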